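\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{$\hfill //$\medskip}

\title{The best constant of the volume term in\\ geometric $L^p$ Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a bounded convex domain in $\R^N$ the $L^p$ Hardy inequality admits a remainder whose coefficient depends only on the volume. We study the best constant of this remainder as $N\to\infty$. For $p\geq4$ it is asymptotic to $(N/p)^p$, the value it has when the Hardy term is absent, and the ball is asymptotically extremal. The exponent $4$ is sharp: for every $1<p<4$ there are polytopes that beat the ball by a factor bounded away from one. For $p=2$ we determine the constant asymptotically to within four per cent.
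\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a convex domain, let $d(x)=\dist(x,\partial\Omega)$ and let $p>1$. Hardy's inequality states that
\begin{equation}
I[u]:=\int_\Omega|\nabla u|^pdx-\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^p}dx\geq0,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
and the constant cannot be increased \cite{MMP,MS}. When $\Omega$ is bounded there is room for a further term. Brezis and Marcus \cite{BM} found one for $p=2$ that involves the diameter, and asked whether the volume could be used instead. The inequality
\begin{equation}\label{vol}
I[u]\geq K\Big(\frac{a_N}{|\Omega|}\Big)^{\frac pN}\int_\Omega|u|^pdx,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
where $a_N$ is the volume of the unit ball, was then proved by M. and T. Hoffmann-Ostenhof and Laptev \cite{HHL} for $p=2$, with $K=N/4$. Tidblom \cite{T} obtained it for every $p$, with
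\[
K=(p-1)\Big(\frac{p-1}{p}\Big)^p\frac{\sqrt\pi\,\Gamma(\frac{N+p}2)}{\Gamma(\frac{p+1}2)\Gamma(\frac N2)},
\]
and Evans and Lewis \cite{EL} raised $N/4$ to $3N/2$. These proofs rest on Davies' averaging over directions, and the constants grow like $N^{p/2}$.

Barbatis, Filippas and Tertikas \cite{BFT1} added sharp logarithmic corrections to (\ref{vol}) and raised the question of the best constant. Let $K_{N,p}$ be the largest $K$ for which (\ref{vol}) holds on all bounded convex domains in $\R^N$, and let $C_{N,p}\geq K_{N,p}$ be the largest $K$ for which it holds on a ball. They showed that
\begin{equation}\label{bft}
C_{N,2}\geq\mu_2+\frac{(N-1)(N-3)}4,
\end{equation}
with equality for $N=3$, where $\mu_2\simeq5.783$ is the first Dirichlet eigenvalue of the unit disk. With the inradius in place of the volume the problem was studied in \cite{FMT}, and the sharp constant for $p=2$ was found in \cite{AW}. For the volume the question has remained open; see the recent discussion in \cite{GN}.

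There is an obvious ceiling for $K_{N,p}$. Without the Hardy term the best constant in (\ref{vol}) is, by the Faber--Krahn inequality, the first Dirichlet eigenvalue of the $p$-Laplacian on the unit ball. This eigenvalue is at least $(N/p)^p$ \cite{KF} and is asymptotic to it as $N\to\infty$. One might expect a critical Hardy term to use up a fixed part of this constant. Our first result shows that for $p\geq4$ it does not.

\medskip\noindent
{\bf Theorem A} {\em Let $\Omega\subset\R^N$ be a bounded domain which is convex, or has $C^2$ boundary of non-negative mean curvature. Then for all $u\in W^{1,p}_0(\Omega)$
\begin{equation}\label{main}
I[u]\geq\kappa_{N,p}\Big(\frac Np\Big)^p\Big(\frac{a_N}{|\Omega|}\Big)^{\frac pN}\int_\Omega|u|^pdx,
\end{equation}
where one may take
\begin{align*}
{\rm(i)}\quad&\kappa_{N,p}=\frac{N-p}{N+1}\,(4N)^{-p/N}&&\mbox{if }p\geq4,\\
{\rm(ii)}\quad&\kappa_{N,2}=\frac{24N-50}{25(N+1)}\,(4N)^{-2/N}&&\mbox{if }p=2,\\
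{\rm(iii)}\quad&\kappa_{N,p}=\Big(\frac{p-1}p\Big)^{p-1}&&\mbox{for any }p>1.
\end{align*}}

As $N\to\infty$ the factors in (i) and (ii) tend to $1$ and to $24/25$. Thus for $p\geq4$ the inequalities of Hardy and of Faber--Krahn can be added together, the first with its sharp constant and the second with an asymptotically sharp one. Part (iii) is much simpler and is a by-product of the proof.

The restriction $p\geq4$ is not an artefact of the method:

\medskip\noindent
{\bf Theorem B} {\em The ball is asymptotically extremal for (\ref{vol}), in the sense that $K_{N,p}/C_{N,p}\to1$ as $N\to\infty$, if and only if $p\geq4$. More precisely:

{\rm(i)} if $p\geq4$, then
\[
1-O\Big(\frac{\log N}N\Big)\leq\frac{K_{N,p}}{(N/p)^p}\leq\frac{C_{N,p}}{(N/p)^p}\leq1+O(N^{-2/3});
\]

{\rm(ii)} if $1<p<4$, then
\[
\limsup_{N\to\infty}\frac{K_{N,p}}{C_{N,p}}<1\qquad\mbox{and}\qquad\limsup_{N\to\infty}\frac{K_{N,p}}{(N/p)^p}<1;
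\]

{\rm(iii)} in the case $p=2$ of Brezis and Marcus,
\[
0.24\leq\liminf_{N\to\infty}\frac{K_{N,2}}{N^2}\leq\limsup_{N\to\infty}\frac{K_{N,2}}{N^2}<0.25=\lim_{N\to\infty}\frac{C_{N,2}}{N^2}.
\]}

The exponent $4$ arises as follows. Intersect exponentially many random half-spaces tangent to the ball of radius $c<1$. For the right number of half-spaces the resulting body looks like the unit ball in most directions, but the distance to its boundary is only about $c$ times the radial distance. Let $c$ be small and measure lengths in units of $p/N$. A nearly radial function spread over a shell of width $c^{-2}$ then gains $c^p$ from the Hardy term and pays $c^4$ for being localized, up to logarithms.

We do not determine $K_{N,p}$ for fixed $N$. For $p<4$ we do not know whether $K_{N,p}/N^p$ has a limit.

The proof of Theorem A uses the vector field method of \cite{BFT2}. The field is built from $\nabla d$ and from the Brenier map of $\Omega$ onto a ball. The use of such maps for isoperimetric and Sobolev inequalities goes back to an idea of Gromov, see \cite{CNV}, and their tangential parts appear in work on submanifolds \cite{Ca,BE}. The new point here is that the normal component of the field depends on the normal component of the Brenier map. Convexity of the Brenier potential gives the resulting extra term the right sign. For Theorem B we use random polytopes, of the kind employed by Nazarov \cite{Na} for the Gaussian perimeter.

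\section{Preliminary inequalities}

This section contains the one-dimensional part of the argument. Throughout the paper
\[
\alpha=\frac{p-1}p,\qquad p'=\frac p{p-1},\qquad V(t)=\Big(\frac\alpha t\Big)^p .
\]
Let $g,\chi$ be positive, continuous and piecewise $C^1$ functions on $(0,\infty)$, with $\chi$ non-increasing and $\chi\leq4$. Set
\begin{equation}\label{E}
E(t,\theta)=-\theta g'-2(1-\theta)g\frac{\chi'}\chi+p\chi-(p-1)(\chi^2+\theta^2g^2)^{p'/2}-V
\end{equation}
and $\theta_*=(1-\chi^2/(4g^2))_+$. We call the pair $(g,\chi)$ {\em $\kappa$-admissible} if $E(t,\theta)\geq\kappa$ for all $\theta\in[\theta_*(t),1]$ and all but finitely many $t$. The function $E$ is concave in $\theta$. It is therefore enough to check the inequality at $\theta=1$ and at one of $\theta=\theta_*$, $\theta=0$.

\begin{lemma}\label{l:eta}
Let $(g,\chi)$ be $\kappa$-admissible. For $t>0$ and $|\sigma|\leq1$ define
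\[
\eta(t,\sigma)=\begin{cases}g,&\sigma\leq0,\\ g+\sigma^2\chi^2/(4g),&0\leq\sigma\chi\leq2g,\\ \sigma\chi,&\sigma\chi\geq2g.\end{cases}
\]
Then $\eta\geq\sigma\chi$, $\eta_\sigma\geq0$ and, for all but finitely many $t$,
\begin{equation}\label{ric}
-\eta_t+p\chi-(p-1)\big(\eta^2+(1-\sigma^2)\chi^2\big)^{p'/2}\geq V+\kappa .
\end{equation}
\end{lemma}

\pf Note that $\eta$ is a $C^1$ function of $(g,\sigma\chi)$. The first two claims are clear. If $\sigma\leq0$, the left side of (\ref{ric}) is at least $V+E(t,1)$. If $0\leq\sigma\chi\leq2g$, put $\theta=1-\sigma^2\chi^2/(4g^2)\in[\theta_*,1]$. Then
\[
\eta_t=\theta g'+2(1-\theta)g\chi'/\chi,\qquad\eta^2-\sigma^2\chi^2=\theta^2g^2,
\]
so the left side equals $V+E(t,\theta)$. If $\sigma\chi\geq2g$, then $\theta_*=0$ and $-\eta_t=-\sigma\chi'\geq-2g\chi'/\chi$, so the left side is at least $V+E(t,0)$.\eop

\begin{lemma}\label{l:four}
If $p\geq4$ there exists a $1$-admissible pair.
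\end{lemma}

\pf Let $m=p-1\geq3$, $A=5/(2m)\leq5/6$ and $r=t/\alpha$, so that $V=r^{-p}$ and $d/dt=p'\,d/dr$. With $\Theta=1+m(r-1)$ we take
\[
g=\begin{cases}r^{-m},&r\leq1,\\ 1/\Theta,&r\geq1,\end{cases}
\qquad
\chi=\begin{cases}2(1+A),&r\leq1/2,\\ (1+A)/r,&1/2\leq r\leq1,\\ 1+Ar^{-p/2},&r\geq1.\end{cases}
\]
Then $1\leq\chi\leq4$. For $r<1$ we have $-g'=pr^{-p}$ and $g^{p'}=r^{-p}$. Since $p'\leq2$, Taylor's formula gives
\begin{equation}\label{tay}
m(1+z)^{p'}\leq m+pz+\frac{p'}2z^2,\qquad z\geq0,
\end{equation}
and in particular $p\chi-m\chi^{p'}\geq1-\frac{p'}2(\chi-1)^2$. We distinguish four cases.

(a) $r<1$, $\theta=1$. Here
\[
E=p\chi-m\big[(\chi^2+g^2)^{p'/2}-g^{p'}\big]=p\chi-p\int_0^\chi x(x^2+g^2)^{\frac{p'}2-1}dx.
\]
We have $g\geq1$, $\frac{p'}2-1\leq-\frac13$ and $\chi^2/g\leq(11/6)^2$. Hence the integral is at most
\[
\int_0^\chi x(2xg)^{-1/3}dx=\frac35\chi\Big(\frac{\chi^2}{2g}\Big)^{1/3}\leq\frac34\chi ,
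\]
and $E\geq p\chi/4\geq1$.

(b) $1/2<r<1$, $\theta=0$. Now $\chi-1\leq2/r-1\leq r^{-2}$, so
\[
E=(2p'-1)r^{-p}+p\chi-m\chi^{p'}\geq1+(2p'-1)r^{-p}-\frac{p'}2r^{-4}\geq1.
\]

(c) $r<1/2$, $\theta=\theta_*$. Since $g\geq8$, we have $\theta_*=1-z$ with $z=\chi^2/(4g^2)<1$, and $\chi^2+\theta_*^2g^2=g^2(1+z)^2$. By (\ref{tay}),
\[
E=p\chi+r^{-p}\big[p(1-z)-1-m(1+z)^{p'}\big]\geq p\chi-3pzr^{-p}.
\]
As $zr^{-p}=\frac14\chi^2r^{m-1}\leq\chi/4$, again $E\geq p\chi/4\geq1$.

(d) $r>1$. By concavity and $\chi\geq1$ we have $m(\chi^2+\theta^2g^2)^{p'/2}\leq m\chi^{p'}+\frac p2\theta^2g^2$. With $b=\alpha+A^2/2$ this gives
\[
\alpha\big(E(t,1)-1\big)\geq\frac m{2\Theta^2}-br^{-p},\qquad
\alpha\big(E(t,0)-1\big)\geq\frac{pAr^{-p/2-1}}{\Theta\chi}-br^{-p}.
\]
From $1/(m+1)\geq9/(4m^2)$ we get $b\leq1+7/(8m^2)<10/9$. The function $\Theta^2r^{-p}$ is largest at $r=p'$, where $\Theta=2$, so
\[
\Theta^2r^{-p}\leq4\alpha^p=\frac{4m}p\Big(1+\frac1m\Big)^{-m}\leq\frac{27}{64}m<\frac m{2b}.
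\]
This proves $E(t,1)\geq1$. The same bound shows that $\Theta r^{-p/2}\leq2$. Since $2A\leq\frac{m+1}{m-1}$, it follows that
\[
\Theta\chi\leq\Theta+\frac{m+1}{m-1}=\frac{2m}{m-1}\Big(1+\big(\tfrac p2-1\big)(r-1)\Big)\leq\frac{2m}{m-1}\,r^{p/2-1}.
\]
The last step is Bernoulli's inequality, and it is here that $p\geq4$ is essential. Finally $pA\frac{m-1}{2m}=\frac54(1-m^{-2})\geq\frac{10}9>b$, whence $E(t,0)\geq1$.\eop

\begin{lemma}\label{l:two}
If $p=2$ there exists a $\frac{24}{25}$-admissible pair.
\end{lemma}

\pf Let $t_1=5/(2\sqrt7)$, $B=1-2/\sqrt7=0.2440\ldots$, and
\[
g=\frac1{2t},\qquad\chi=\begin{cases}6/\sqrt{25+8t^2},&t\leq t_1,\\ \frac45+B/t,&t\geq t_1.\end{cases}
\]
Then $\chi$ is continuous and decreases from $6/5$ to $4/5$. The function $x=t\chi$ is increasing and equals $1$ at $t_1$, and $1-\theta_*=\min\{1,x^2\}$. With $\gamma=-t\chi'/\chi$ and $P=(\frac65-\chi)(\chi-\frac45)\geq0$, formula (\ref{E}) becomes
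\[
E-\frac{24}{25}=P+\frac{1-\theta}{t^2}\Big(\gamma-\frac{1-\theta}4\Big).
\]
This is non-negative at $\theta=1$. It remains to consider $\theta=\theta_*$.

For $t<t_1$ we have $\gamma=\frac29x^2$, so we need $P\geq x^2\chi^2/36$. Since $x^2=\frac{25}8(\frac65-\chi)(\frac65+\chi)\leq\frac{15}2(\frac65-\chi)$, it suffices that $\chi-\frac45\geq\frac5{24}\chi^2$. This holds at $\chi=1.05$ and at $\chi=1.2$, hence in between, and $\chi(t_1)>1.05$.

For $t>t_1$ we have $\gamma=B/x$ and $t^2P=B(x-3B)/2$. Therefore
\[
t^2\Big(E(t,0)-\frac{24}{25}\Big)=\frac Bx+\frac{Bx}2-\frac32B^2-\frac14\geq\sqrt2B-\frac32B^2-\frac14>0,
\]
because $\sqrt2/6<B<\sqrt2/2$.\eop

\section{The Hardy inequality with a volume term}

It suffices to prove Theorem A for $u\in C_c^\infty(\Omega)$. A bounded convex domain is exhausted by smooth convex domains, whose volumes and distance functions converge. So in this section $\Omega$ is bounded, with $C^2$ boundary of non-negative mean curvature; cf.\ \cite{LLL} for Hardy's inequality on such domains. We write
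\[
f=|u|^p,\qquad\nu=\nabla d,\qquad R=(|\Omega|/a_N)^{1/N}.
\]
By Young's inequality, every vector field $Y$ satisfies pointwise
\begin{equation}\label{young}
|\nabla u|^p\geq Y\cdot\nabla f-(p-1)|Y|^{p'}f .
\end{equation}

We use two known facts. The first is the formula for normal coordinates, see e.g.\ \cite{CM}. Up to a null set, $\Omega$ is the disjoint union of the inner normal segments $\{y+t\nu(y):0<t<\ell(y)\}$, $y\in\partial\Omega$. On such a segment $d=t$ and $\nabla d=\nu(y)$. Moreover $dx=J\,dt\,dS(y)$, where $J=\prod_i(1-tk_i(y))>0$ and the $k_i$ are the principal curvatures.

The second is the theorem of Brenier \cite{Br}, with Caffarelli's interior regularity for a convex target \cite{C}; see also \cite[Section 3]{DF}. Applied to the uniform measures on $\Omega$ and on the unit ball, it provides $\varphi\in C^\infty(\Omega)$ with
\begin{equation}\label{bren}
|\nabla\varphi|\leq1,\qquad D^2\varphi>0,\qquad\det D^2\varphi=R^{-N}\quad\mbox{in }\Omega .
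\end{equation}

\begin{lemma}\label{l:ray}
Let $\psi\geq0$ be measurable and locally Lipschitz along each normal segment, with $\psi$ and its derivative $\partial_\nu\psi$ along the segments bounded on the support of $f$. Then
\[
\int_\Omega\psi\,\nu\cdot\nabla f\,dx\geq-\int_\Omega f\,\partial_\nu\psi\,dx.
\]
\end{lemma}

\pf We have $\partial_t\log J=-\sum k_i/(1-tk_i)\leq-\sum k_i\leq0$. Integrate by parts on each segment. The boundary term $\psi fJ$ at $t=\ell(y)$ and the term $-\int\psi f\,\partial_tJ\,dt$ are both non-negative.\eop

\begin{lemma}\label{l:bv}
For every $\epsilon>0$,
\[
\epsilon\int_\Omega f\,\Delta\varphi\,dx\leq\epsilon\int_\Omega|\nabla f|\,dx\leq I[u]+p\,\epsilon^{p'}\int_\Omega f\,dx .
\]
\end{lemma}

\pf The first inequality follows from $|\nabla\varphi|\leq1$. For the second let $h(t)=(\alpha/t)^{p-1}$, so that $-h'=pV$ and $h^{p'}=V$, and let $\psi=(h-\epsilon)_+$. Use (\ref{young}) with $Y=\psi(d)\nu+\epsilon e$, where $e$ is a unit vector with $e\cdot\nabla f=|\nabla f|$. Lemma \ref{l:ray} gives
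\[
\int_\Omega|\nabla u|^pdx\geq\epsilon\int_\Omega|\nabla f|\,dx+\int_\Omega\big\{-\psi'-(p-1)(\psi+\epsilon)^{p'}\big\}f\,dx .
\]
Where $h>\epsilon$ the expression in braces equals $V$. Elsewhere it equals $-(p-1)\epsilon^{p'}$, which is at least $V-p\epsilon^{p'}$ because $V\leq\epsilon^{p'}$ there.\eop

\noindent{\em Proof of Theorem A.} By (\ref{bren}) and the inequality of the arithmetic and geometric means, $\Delta\varphi\geq N/R$. Part (iii) is then Lemma \ref{l:bv} with $\epsilon=(\alpha N/(pR))^{p-1}$.

For (i) and (ii), let $(g,\chi)$ be the $\kappa$-admissible pair of Lemma \ref{l:four} or Lemma \ref{l:two}, and let $\eta$ be as in Lemma \ref{l:eta}. Inequality (\ref{main}) is invariant under dilations, so we may assume that
\begin{equation}\label{scale}
R=\frac Np\,(4N)^{-1/N}.
\end{equation}
Write $\varphi_{\nu\nu}=D^2\varphi(\nu,\nu)$. In an orthonormal basis containing $\nu$, the product of the diagonal entries of $D^2\varphi$ is at least $R^{-N}$, by Hadamard's inequality. Hence
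\begin{equation}\label{amgm}
(\Delta\varphi-\varphi_{\nu\nu})+\frac{\varphi_{\nu\nu}}{4N}\geq N\Big(\frac{R^{-N}}{4N}\Big)^{1/N}=p .
\end{equation}
We define
\[
\sigma=-\nabla\varphi\cdot\nu,\qquad\psi=\eta(d,\sigma)-\sigma\chi(d)\geq0,\qquad Y=\psi\nu-\chi(d)\nabla\varphi .
\]
The component of $Y$ along $\nu$ is $\eta$. Its orthogonal part has squared length $\chi^2(|\nabla\varphi|^2-\sigma^2)$. Thus
\begin{equation}\label{Y}
|Y|^2\leq\eta^2+(1-\sigma^2)\chi^2 .
\end{equation}
Since $\nu$ is constant on each normal segment, $\partial_\nu\sigma=-\varphi_{\nu\nu}$, and so
\[
-\partial_\nu\psi=-\eta_t+\eta_\sigma\varphi_{\nu\nu}+\sigma\chi'-\chi\varphi_{\nu\nu},\qquad{\rm div}(\chi\nabla\varphi)=\chi\Delta\varphi-\sigma\chi' .
\]
We apply Lemma \ref{l:ray} to the first term of $Y$ and the divergence theorem to the second. Using $\eta_\sigma\varphi_{\nu\nu}\geq0$, then (\ref{amgm}), $\chi\leq4$ and $\varphi_{\nu\nu}\leq\Delta\varphi$, we obtain
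\begin{align*}
\int_\Omega Y\cdot\nabla f\,dx&\geq\int_\Omega\big\{-\eta_t+\eta_\sigma\varphi_{\nu\nu}+\chi(\Delta\varphi-\varphi_{\nu\nu})\big\}f\,dx\\
&\geq\int_\Omega\Big\{-\eta_t+p\chi-\frac{\Delta\varphi}N\Big\}f\,dx .
\end{align*}
Together with (\ref{young}), (\ref{Y}) and (\ref{ric}) this yields
\[
I[u]\geq\kappa\int_\Omega f\,dx-\frac1N\int_\Omega f\Delta\varphi\,dx .
\]
By Lemma \ref{l:bv} with $\epsilon=1$, the last integral is at most $I[u]+p\int_\Omega f\,dx$. Therefore
\[
I[u]\geq\frac{\kappa N-p}{N+1}\int_\Omega|u|^pdx .
\]
In view of (\ref{scale}), this is (i) when $\kappa=1$ and (ii) when $\kappa=24/25$.\eop

\section{On the best constant}

We now turn to Theorem B. The constants implied by $O(\cdot)$ depend on $p$ and on the functions that have been fixed. We use the radial variable
\[
s=\frac Np\log|x|,\qquad|\nabla s|=\frac N{p|x|},\qquad dx=p\,a_Ne^{ps}\,ds\,dS,
\]
where $dS$ is now the uniform probability measure on $S^{N-1}$.

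Let $F(r)=\sin^2\pi r$ for $1\leq r\leq2$ and $F=0$ elsewhere. We have $|1+z|^p\leq1+pz+O(z^2+|z|^{\max\{p,2\}})$ for real $z$. Since $F^{p-2}F'^2$ is bounded and $\int F^{p-1}F'=0$, it follows that
\begin{equation}\label{F}
\int|F+F'/L|^pdr\leq\big(1+O(L^{-2})\big)\int F^pdr,\qquad L\geq1 .
\end{equation}

The ball is governed by the number
\begin{equation}\label{kB}
\kappa_B=\inf\frac{\int_0^\infty(|w'|^p-V|w|^p)e^{-pt}dt}{\int_0^\infty|w|^pe^{-pt}dt},
\end{equation}
where the infimum is over bounded Lipschitz functions vanishing near $0$. By a cut-off argument, compactly supported functions give the same infimum. Since the weight is decreasing, the one-dimensional Hardy inequality shows that $\kappa_B\geq0$.

\begin{lemma}\label{l:ball}
There holds
\[
\kappa_B\Big(\frac{N-1}p\Big)^p\leq C_{N,p}\leq\Big(\frac Np\Big)^p\big(1+O(N^{-2/3})\big).
\]
\end{lemma}

\pf For $u=e^{-s}F(-s/L)$ in the unit ball, (\ref{F}) gives
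\[
\int|\nabla u|^pdx\leq(N/p)^pe^{2p^2L/N}\big(1+O(L^{-2})\big)\int|u|^pdx .
\]
The upper bound follows with $L=N^{1/3}$.

Next, if $w$ is Lipschitz and vanishes near $0$, then for every $L>0$
\begin{equation}\label{free}
\int_0^L\big(|w'|^p-(V+\kappa_B)|w|^p\big)e^{-pt}dt\geq0 .
\end{equation}
Indeed, continuing $w$ by a constant beyond $L$ adds a non-positive quantity to the integral. Consider the ball of radius $\rho=(N-1)/p$. In the variable $t=d$ its radial density is proportional to $(1-t/\rho)^{N-1}$, which is $e^{-pt}$ times a non-increasing function. Integrating (\ref{free}) in $L$ against a suitable positive measure, on each radius, gives $I[u]\geq\kappa_B\int|u|^pdx$. The lower bound follows by scaling.\eop

We next describe the competitors. For $0<c<1$ let
\[
\beta=\frac{pc}{1-c^2},\qquad G(\zeta)=1-\exp(-e^{\beta\zeta}),\qquad\Pi=\{(s,\zeta)\in\R^2:\zeta>cs\}.
\]
The measure $e^{ps}ds\,dG(\zeta)$ is finite on $\Pi$. For a bounded Lipschitz function $U$ on $\Pi$ which vanishes wherever $\zeta-cs$ is sufficiently small, we set
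\begin{align*}
J_c[U]&=\iint_\Pi\Big\{\big(U_s^2+(1-c^2)U_\zeta^2\big)^{p/2}-V(\zeta-cs)|U|^p\Big\}e^{ps}ds\,dG,\\
\|U\|^p&=\iint_\Pi|U|^pe^{ps}ds\,dG .
\end{align*}

\begin{proposition}\label{p:rand}
For all such $c$ and $U\not\equiv0$,
\[
\kappa_\infty:=\limsup_{N\to\infty}\frac{K_{N,p}}{(N/p)^p}\leq\frac{J_c[U]}{\|U\|^p}.
\]
\end{proposition}

\pf By cutting off and mollifying we may assume that $U\in C^1_c(\Pi)$. Fix a positive $\kappa$ with $J_c[U]<\kappa\|U\|^p$, and $s_1$ such that $s<s_1$ on the support of $U$.

Let $\mu(t)$ be the $dS$-measure of the cap $\{\theta\in S^{N-1}:\theta\cdot e_1>t\}$. It is proportional to $\int_t^1(1-r^2)^{(N-3)/2}dr$. Substituting $r=c+x/N$ and using dominated convergence, we find for fixed $z$
\[
\mu(c-pz/N)/\mu(c)\to e^{\beta z},\qquad N\to\infty .
\]
Choose $n=\lfloor1/\mu(c)\rfloor$ independent uniformly distributed points $\theta_1,\ldots,\theta_n\in S^{N-1}$, and define
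\[
\delta(x)=c-\max_i\theta_i\cdot x,\qquad\zeta(x)=\frac Np\Big(c-\max_i\theta_i\cdot\frac x{|x|}\Big),
\]
\[
\Omega=\{x:\ \delta(x)>0,\ |x|<e^{ps_1/N}\}.
\]
The set $\Omega$ is bounded and convex, and $d\leq\delta$ in $\Omega$. The law of $\zeta(x)$ does not depend on $x$. It converges weakly to $dG$, because
\[
{\rm Prob}\big(\zeta(x)>z\big)=\big(1-\mu(c-pz/N)\big)^n\to\exp(-e^{\beta z}).
\]

Let $u(x)=U(s(x),\zeta(x))$. On the support of $u$ we have, uniformly,
\[
\frac Np\delta=\frac Np\,c\,(1-e^{ps/N})+\zeta e^{ps/N}=\zeta-cs+O(1/N).
\]
So for large $N$ the function $u$ is Lipschitz with compact support in $\Omega$. Since $\nabla s$ is radial and $\nabla\zeta$ is tangential,
\[
|\nabla u|^2=\Big(\frac N{p|x|}\Big)^2\Big\{U_s^2+\Big(1-\big(c-\tfrac{p\zeta}N\big)^2\Big)U_\zeta^2\Big\}\quad\mbox{a.e.}
\]
Taking expectations and using $V(d)\geq V(\delta)$, we obtain
\[
{\bf E}\Big[I[u]-\kappa\Big(\frac Np\Big)^p\int_\Omega|u|^pdx\Big]\leq p\,a_N\Big(\frac Np\Big)^p\big(J_c[U]-\kappa\|U\|^p+o(1)\big).
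\]
For large $N$ the right side is negative, so the bracket on the left is negative for some choice of the $\theta_i$. As $(|\Omega|/a_N)^{1/N}\leq e^{ps_1/N}\to1$, we conclude that $\kappa_\infty\leq\kappa$. Since $\kappa_\infty>0$ by Theorem A(iii), the claim follows.\eop

\noindent{\bf Remark} Any polytope lying between the support of $u$ and $\Omega$ has smaller volume and a smaller distance function. The competitors may therefore be taken to be polytopes.

\medskip
We apply the proposition twice, first with $c$ close to $0$ and then with $c$ close to $1$.

\begin{lemma}\label{l:small}
If $1<p<4$, then $\kappa_\infty<1$.
\end{lemma}

\pf Let $c\leq1/2$, so that $c\leq\beta\leq p$. Put $\Lambda=4\log(1/c)\geq1$, $L=4\Lambda/c^2$ and
\[
U=e^{-s}F(-s/L)\,\min\{1,(\beta\zeta+\Lambda+1)_+\}.
\]
On the support of $U$ we have $\zeta\geq-2\Lambda/c$ and $4\Lambda/c\leq-cs\leq8\Lambda/c$. Hence $U$ is admissible in Proposition \ref{p:rand}. We estimate $L^{-1}(J_c[U]-\|U\|^p)$.

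In the region $\beta\zeta\geq-\Lambda$ the function $U$ does not depend on $\zeta$. By (\ref{F}), the gradient term and the norm together contribute at most $O(L^{-2})=O(c^4)$ there. The region $\beta\zeta<-\Lambda$ has $dG$-measure at most $e^{-\Lambda}=c^4$, and it contributes at most $O(c^4)$. Finally the set $-\Lambda\leq\beta\zeta\leq0$ has $dG$-measure at least $e^{-1/e}-e^{-1}$, and on its intersection with the support of $U$ we have $V(\zeta-cs)\geq V(8\Lambda/c)$. Thus, for some $b=b(p)>0$,
\[
L^{-1}\big(J_c[U]-\|U\|^p\big)\leq O(c^4)-b\,\frac{c^p}{\log^p(1/c)} .
\]
Since $p<4$, this is negative for small $c$.\eop

\begin{lemma}\label{l:large}
If $\kappa_B<1$, then $\kappa_\infty<\kappa_B$.
\end{lemma}

\pf {\em Step 1: a ground state for (\ref{kB}).} Let $w_n\geq0$ minimize the quotient in (\ref{kB}) on the interval $(1/n,n)$, with $w_n(1/n)=0$ and a free right end. Normalize it so that the denominator is $1$, and call the minimum $\kappa_n$. By (\ref{free}) and the density of compactly supported functions, $\kappa_B\leq\kappa_n\to\kappa_B$. The Euler--Lagrange equation and the condition $w_n'(n)=0$ show that $w_n'>0$ in $(1/n,n)$, and that $q_n=(w_n'/w_n)^{p-1}$ satisfies
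\[
q_n'=pq_n-(p-1)q_n^{p'}-V-\kappa_n,\qquad q_n(n)=0 .
\]
We draw three consequences from this equation.

First, the superlinear term bounds $q_n$ from above on compact subsets of $(0,\infty)$, uniformly for large $n$. Second, $(e^{-pt}q_n)'\leq-e^{-pt}V$, so that
\begin{equation}\label{low}
q_n(t)\geq\int_t^{2t}e^{-p(r-t)}V(r)\,dr,\qquad1/n<t\leq n/2 .
\end{equation}
Third, since $\kappa_B<1$, there are $q<1$ and $T$ with $pq-(p-1)q^{p'}>\kappa_n+V(T)$ for large $n$. On $[T,n]$ the function $q_n$ can cross the level $q$ only upwards. As $q_n(n)=0$, it stays below $q$ there. Hence $w_n^pe^{-pt}$ decays exponentially, uniformly in $n$.

Extend $w_n$ by zero to the left and by a constant to the right. Along a subsequence, $w_n$ converges in $C^1_{\rm loc}(0,\infty)$ to a function $w\in C^2(0,\infty)$ with $w>0$ and $w'>0$, and
\[
\int_0^\infty w_n^pe^{-pt}dt\to\int_0^\infty w^pe^{-pt}dt=1 .
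\]
By (\ref{low}), $tw'/w$ is bounded away from zero near $0$, so $w(0+)=0$. Young's inequality and an integration by parts give
\[
\int_0^\infty(w')^pe^{-pt}dt\geq\int_0^\infty\big\{(w^p)'-(p-1)w^p\big\}e^{-pt}dt=1>\kappa_B .
\]
Let $\gamma_0$ be the probability measure $\exp(y-e^y)\,dy$ on $\R$. We can now fix $\xi\in C_c^\infty(0,\infty)$, $0\leq\xi\leq1$, and $M>0$ such that
\begin{equation}\label{gain}
\gamma_0(-M,M)\int_0^\infty\xi\,(w')^pe^{-pt}dt>\kappa_B .
\end{equation}
Let $j$ be the bounded Lipschitz function whose derivative is the indicator of $(-M,M)$ and for which $\int j\,d\gamma_0=0$.

{\em Step 2: the perturbation.} Let $\omega=1-c^2$ be small. In the variables $t=\zeta/c-s$ and $y=\beta\zeta$ we have $V(\zeta-cs)=c^{-p}V(t)$ and
\[
U_s^2+\omega U_\zeta^2=c^{-2}U_t^2+2p\,U_tU_y+\frac{p^2c^2}\omega U_y^2 .
\]
The measure $e^{ps}ds\,dG$ is a constant multiple of $e^{-pt}dt\,d\gamma_\omega(y)$, where $\gamma_\omega$ is the probability measure proportional to $e^{\omega y/c^2}\gamma_0$. We drop this constant. Note that $\gamma_\omega-\gamma_0=O(\omega)$ in total variation. Take
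\[
U_n=w_n(t)-\frac\omega p\,j(y)\,\xi(t)\,w'(t).
\]
For the first summand alone,
\[
\limsup_{n\to\infty}\big(J_c[w_n]-\kappa_B\|w_n\|^p\big)\leq(c^{-p}-1)\kappa_B=\frac p2\,\omega\kappa_B+O(\omega^2).
\]
The change caused by the second summand is an integral over $t\in{\rm supp}\,\xi$. As $n\to\infty$ it converges to the same integral with $w$ in place of $w_n$. On ${\rm supp}\,\xi$ both $w$ and $w'$ are bounded away from zero, so for $U=w-\frac\omega pj\xi w'$ we may expand in $\omega$:
\[
(U_s^2+\omega U_\zeta^2)^{p/2}=c^{-p}U_t^p-\frac p2\,\omega\,(w')^p\big(2j'\xi-j'^2\xi^2\big)+O(\omega^2).
\]
The first order terms in the expansions of $U_t^p$ and $U^p$ contain the factor $\omega j(y)$, and they integrate to $O(\omega^2)$. Moreover $2j'\xi-j'^2\xi^2\geq j'\xi$. Altogether
\[
\limsup_{n\to\infty}\big(J_c[U_n]-\kappa_B\|U_n\|^p\big)\leq\frac p2\,\omega\Big(\kappa_B-\gamma_0(-M,M)\int_0^\infty\xi\,(w')^pe^{-pt}dt\Big)+O(\omega^2).
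\]
By (\ref{gain}) this is negative for small $\omega$, and Proposition \ref{p:rand} completes the proof.\eop

\noindent{\em Proof of Theorem B.} Part (i) follows from Theorem A(i) and the upper bound of Lemma \ref{l:ball}.

Let $1<p<4$. The second inequality of (ii) is Lemma \ref{l:small}. We also have $\kappa_\infty<\kappa_B$: this follows from Lemma \ref{l:small} if $\kappa_B\geq1$, and from Lemma \ref{l:large} if $\kappa_B<1$. The lower bound of Lemma \ref{l:ball} then gives
\[
\limsup_{N\to\infty}\frac{K_{N,p}}{C_{N,p}}\leq\frac{\kappa_\infty}{\kappa_B}<1 .
\]

In (iii), the first inequality is a consequence of Theorem A(ii), and the strict one of Lemma \ref{l:small}. The value of the last limit follows from (\ref{bft}) and Lemma \ref{l:ball}.\eop

\end{document}
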